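\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dg}{{\rm d}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\result}[2]{\vskip.2cm\noindent{\bf #1.} {\em #2}\vskip.2cm}

\title{\bf Global solutions, scattering and trace formulas for
Moyal-deformed $(2+1)$-dimensional Fordy-Kulish systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen found infinitely many formal conservation laws for a Moyal
deformation of matrix nonlinear Schr\"odinger systems in three space-time dimensions.
We integrate these systems at arbitrary real values of the deformation parameters,
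noncommutative time included. Spectral data of Schwartz class and of any size yield global
smooth solutions which decay like $1/|t|$. Their scattering map is that of the undeformed
system. Their charges converge, are functionally independent, and obey trace formulas in
which the deformation does not appear. If only space is noncommutative, we obtain the unique
global solution for all small Schwartz initial data. The construction has a version for every
irreducible compact Hermitian symmetric space.
\end{abstract}

\section{Introduction}
Let $A = i \sum_{b=1}^l a_b E_b$ be a constant anti-Hermitian $N \times N$ matrix with spectral
projections $E_b$ and $a_1 > \dots > a_l$. We split an anti-Hermitian matrix function $L(t,x,y)$
as $L = P + Q$, where $P = L^\dg = \sum_b E_b L E_b$ is the block diagonal part, and put $U = [A,L]$.
The {\em deformed Fordy-Kulish system} associated with $A$ is
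\begin{equation}
  L_{xy} - U_t - [L_y , U]_\ast = 0 \, , \qquad P_x = - (U \ast Q)^\dg \, ,  \label{FK}
\end{equation}
where $\ast$ is the Moyal product with $[t,x]_\ast = i \vartheta_1$, $[t,y]_\ast = i \vartheta_2$
and $[x,y]_\ast = i \vartheta_3$. For $l=2$ and $a_1 - a_2 = 1$, write $p_1, p_2$ for the diagonal
blocks of $L$ and $q$ for its upper right block. Then (\ref{FK}) reads
\begin{equation}
  i q_t - q_{xy} + i \, ( p_{1,y} \ast q - q \ast p_{2,y} ) = 0 \, , \quad
  p_{1,x} = i \, q \ast q^\dagger , \quad p_{2,x} = - i \, q^\dagger \ast q \; . \label{mNLS}
\end{equation}
Dimakis and M\"uller-Hoissen \cite{DMH} obtained these equations from a bicomplex, as deformations
of a $(2+1)$-dimensional extension of the systems of Fordy and Kulish \cite{FK}.\footnote{The
undeformed scalar case of (\ref{mNLS}) goes back to Zakharov, see \cite{Zak}.}
Their main result is an infinite sequence of conservation laws for (\ref{mNLS}). It is a formal
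result, which does not provide solutions with finite charges or show that the charges are
independent. Moreover, their deformation covers only the Grassmannians among the Hermitian
symmetric spaces.
\vskip.1cm

Hamanaka \cite{Ham} extended such conservation laws to general Lax hierarchies, and listed a
noncommutative inverse scattering method among the remaining tasks. Takasaki \cite{Tak} showed that
a solution of a Riemann-Hilbert problem over the Moyal algebra produces a solution of the deformed
anti-self-dual Yang-Mills equations, of which (\ref{FK}) is a reduction. Such problems have been
treated in formal series \cite{formal} and solved for special patching matrices
\cite{special}.\footnote{Undeformed asymptotics has been found for multi-solitons, and undeformed
tree amplitudes for a sine-Gordon model \cite{asym}. We know of no earlier analytic treatment of
general radiation data for (\ref{FK}) with $\vartheta \neq 0$.}
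\vskip.1cm

In section 2 we solve the Riemann-Hilbert problem for positive jump matrices at every real
$\vartheta = (\vartheta_1,\vartheta_2,\vartheta_3)$.\footnote{The use of positivity is taken from the
commutative theory \cite{GK}, see also \cite{BC,DTU}. The analytic tools are those of Weyl calculus
and of Rieffel's deformation quantization \cite{Rie,Zwo}. We claim no novelty for $\vartheta=0$.}
Section 3 turns this into global, dispersing solutions of (\ref{FK}), with no smallness assumption.
In section 4 we determine their behaviour as $t \to \pm\infty$ and find that the scattering map does
not depend on $\vartheta$. Section 5 extends the conservation laws of \cite{DMH} to arbitrary $A$ and
evaluates the charges. Section 6 solves the Cauchy problem for small data when
$\vartheta_1=\vartheta_2=0$. Section 7 treats arbitrary Hermitian symmetric spaces, and section 8
concludes.

\section{Factorization of positive matrices over the Moyal algebra}
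We write $z=(t,x,y)$ and $\br{z} = (1+|z|^2)^{1/2}$. Let $\Theta$ be the antisymmetric matrix with
$\Theta^{tx}=\vartheta_1$, $\Theta^{ty}=\vartheta_2$, $\Theta^{xy}=\vartheta_3$. A {\em weight} is a
positive function $m$ on $\R^3$ with $m(z+z') \leq C \, m(z) \br{z'}^M$ for some $C,M$. For a Banach
space $\cal X$, the space $S(m;{\cal X})$ consists of the smooth maps $f : \R^3 \to {\cal X}$ for which
all seminorms $\sup m^{-1} \| \pa^\alpha f \|$ are finite. We omit $\cal X$ for matrices. The Moyal
product is the oscillatory integral
\begin{equation}
  (f \ast g)(z) = (2\pi)^{-3} \iint f(z - \tfrac12 \Theta p) \, g(z+z') \, e^{-i p \cdot z'} \, dp \, dz' \; .
  \label{star}
\end{equation}
We need the following standard facts \cite{Rie,Zwo}. Any bounded bilinear map of coefficient spaces
induces a continuous product $S(m) \times S(m') \to S(mm')$, with bounds that are uniform for bounded
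$\Theta$. The product is associative, obeys the Leibniz rule and satisfies
$(f\ast g)^\dagger = g^\dagger \ast f^\dagger$. Functions of one and the same linear form in $z$
multiply pointwise. For $\zeta \in \R^3$, the automorphism
$C_\zeta f = e^{A \, \zeta \cdot z} \ast f \ast e^{-A \, \zeta \cdot z}$ acts on the blocks
$f_{bc} = E_b f E_c$ by
\begin{equation}
  (C_\zeta f)_{bc}(z) = e^{i (a_b-a_c) \, \zeta \cdot z} \,
     f_{bc}\big( z + \tfrac12 (a_b+a_c) \, \Theta \zeta \big) \; .  \label{Czeta}
\end{equation}
For $\zeta=(0,k,0)$ we write $C_k$.
\vskip.1cm

After a rotation of $\R^3$, (\ref{star}) is the Weyl product in two coordinates, with the third one as
a parameter. If $f$ takes values in the bounded operators on a Hilbert space, let $\|f\|_\Theta$ be
the norm of its Weyl operator, maximized over the parameter (the supremum norm if $\Theta=0$). This is
a $C^\ast$-norm, and there are $C,M$ such that
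\begin{equation}
  \| f \|_\Theta \leq C \max_{|\alpha| \leq M} \sup_z \| \pa^\alpha f \| \, , \qquad
  \sup_z \| f \| \leq C \max_{|\alpha| \leq M} \| \pa^\alpha f \|_\Theta \; .  \label{CV}
\end{equation}
The first inequality is the Calder\'on-Vaillancourt theorem for operator-valued symbols
\cite{CV,Rie}. The second is the estimate behind Beals' theorem \cite[section 8.1]{Zwo}, applied to
matrix elements. By scaling, $C$ is uniform for bounded $\Theta$.
\vskip.1cm

Now let $k$ be a real spectral parameter and $\cH = L^2(\R,\C^N)$. Let $\Pi_\pm$ be the orthogonal
projections onto the Hardy spaces $H_\pm$ of the upper and lower half-plane. From now on $L^p$ and
$H_\pm$ refer to the variable $k$. We call $V = I + W$ {\em admissible} if
\[
  W = W^\dagger \in S(1;L^\infty) \cap S(m;L^1)
\]
for some weight $m$, and if there are constants $0<c_1<c_2$ such that $V - c_1$ and $c_2 - V$ are
both of the form $g^\dagger \ast g$ with $g \in S(1;L^\infty)$. Then $W \in S(m^{1/2};L^2)$.

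Regard $V$ as a multiplication operator on $\cH$ and put
\[
  T_\pm = \Pi_\pm V \Pi_\pm \, , \qquad B = \Pi_\pm - T_\pm / c_2 \; .
\]
Admissibility gives $\| B \|_\Theta \leq \varrho = 1 - c_1/c_2 < 1$. The derivative
$\pa^\alpha B^{\ast j}$ is a sum of at most $j^{|\alpha|}$ products, each with at least $j - |\alpha|$
undifferentiated factors. By (\ref{CV}), every seminorm of $B^{\ast j}$ in $S(1)$ is therefore bounded
by $\varrho^j$ times a polynomial in $j$. Hence
\begin{equation}
  T_\pm^{-1} = c_2^{-1} \sum_{j \geq 0} B^{\ast j} \, , \qquad B^{\ast 0} = \Pi_\pm \, ,  \label{Neumann}
\end{equation}
converges in $S(1)$ and is the $\ast$-inverse of $T_\pm$ on $H_\pm$. We define
\begin{equation}
  \cL_\pm[V] = \frac{i}{2\pi} \Big( \int W \, dk - W^\dagger \ast T_\pm^{-1} \ast W \Big) \in S(m) \, ,
  \label{cL}
\end{equation}
where $W$ in the last term is regarded as a map $\C^N \to \cH$. This matrix is anti-Hermitian.
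The operation $\cL_\pm$ commutes with translations of $z$, with conjugation by constant unitary
matrices, and with $C_\zeta$. The substitution $k = \kappa + u/\tau$ preserves the two Hardy spaces
for $\tau>0$ and exchanges them for $\tau<0$. Thus
\begin{equation}
  \cL_+[V] = |\tau|^{-1} \, \cL_{{\rm sgn}\,\tau} [ \, u \mapsto V(\kappa + u/\tau) \, ] \; .  \label{scale}
\end{equation}

Next, let $V$ depend smoothly on a parameter $s$, with $c_1,c_2$ fixed, and let $m' \geq 1$ be a
weight. Insert (\ref{Neumann}) in (\ref{cL}) and differentiate the $J$th term $j$ times with respect
to $s$. This gives at most $(J+2)^j$ products. In each of them the undifferentiated factors $B$ form
at most $j+1$ powers, of total degree at least $J-j$. So the differentiated series converges, and we
have the following.

\result{Lemma 1}{If $\pa_s^j W$ is bounded in $S(m'^j;L^\infty) \cap S(m'^j m;L^1)$ for all $j \geq 0$,
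then $\pa_s^j \cL_\pm[V]$ is bounded in $S(m'^j m)$ for all $j \geq 0$.}

The same count applies to derivatives with respect to $\Theta$, since each of them replaces two
factors of a product by their $z$-derivatives.

\section{Global solutions of the deformed systems}
For a matrix function $g(k,\xi)$ on $\R^2$ we set $g^\sharp(k;z) = C_k [ \, g(k,y+kt) \, ]$.
By (\ref{Czeta}),
\begin{equation}
  g^\sharp_{bc} = e^{i(a_b-a_c) k x} \, g_{bc}\big( k , \, y + kt + (a_b+a_c) \beta(k) \big) \, , \qquad
  \beta(k) = \tfrac12 k \, (\vartheta_1 k - \vartheta_3) \; .  \label{sharp}
\end{equation}
We have $(g g')^\sharp = g^\sharp \ast g'^\sharp$ and $(g^\dagger)^\sharp = (g^\sharp)^\dagger$.
Moreover, $g^\sharp$ is annihilated by the two commuting derivations
\[
  \nabla_1 = \pa_x - k \ad A \, , \qquad \nabla_2 = \pa_t - k \, \pa_y \; .
\]

Let $v(k,\xi)$ be positive definite, with $v - I$ a Schwartz function, and put $V = v^\sharp = I + W$.
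Choose $c_1>0$ and $c_2$ strictly below and above the spectra of $v$ and $I$. Then $V - c_1$ and
$c_2 - V$ are the $\ast$-squares of $(\sqrt{v-c_1})^\sharp$ and $(\sqrt{c_2-v})^\sharp$.
Since $\beta$ is a polynomial,
\[
  |\pa^\alpha W| \leq C_{\alpha,M} \, \br{k}^{-M} \br{y+kt}^{-M} \qquad \mbox{for all } M \; .
\]
Furthermore $\br{y/\br{t}} \leq C \br{k} \br{y+kt}$ and
$\int \br{k}^{-2} \br{y+kt}^{-2} dk \leq C/\br{t}$. So $V$ is admissible with each of the weights
$m_M = \br{t}^{-1} \br{y/\br{t}}^{-M}$. We set $L = \cL_+[V]$.
\vskip.1cm

To obtain the field equations, define
\[
  h_+ = - T_+^{-1} \ast W \, , \quad f = W \ast (I + h_+) \, , \quad h_- = h_+ + f \, , \quad
  \psi_\pm = I + h_\pm \; .
\]
Then $h_\pm = \mp \Pi_\pm f \in S(1;H_\pm)$ and
\begin{equation}
  V \ast \psi_+ = \psi_- \, , \qquad L = \frac{i}{2\pi} \int f \, dk \; .  \label{RH}
\end{equation}
Like $W$, the function $f$ decays rapidly in $k$. The identity
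$k \, \Pi_+ f = \Pi_+(kf) + \frac{i}{2\pi} \int f dk$ therefore gives
\begin{equation}
  k \, h_\pm + L \in S(1;H_\pm) \; .  \label{exp}
\end{equation}
It follows that $\chi_\pm = \nabla_1 \psi_\pm - \psi_\pm \ast U$ lies in $S(1;H_\pm)$. Since
$\nabla_1 V = 0$, we have $V \ast \chi_+ = \chi_-$. Hence $T_+ \ast \chi_+ = 0$ and $\chi_\pm = 0$.
The same argument applies to $\nabla_2$, so that\footnote{This is the adjoint of the linear system
of \cite{DMH}, with $k = 1/\lambda$.}
\begin{equation}
  \nabla_1 \psi_\pm = \psi_\pm \ast U \, , \qquad \nabla_2 \psi_\pm = \psi_\pm \ast L_y \; .  \label{Lax}
\end{equation}
Cross-differentiation yields $\psi_+ \ast ( L_{xy} - U_t - [L_y,U]_\ast ) = 0$. The bracket does not
depend on $k$ and $\psi_+ - I \in L^2$, so the bracket vanishes. The block diagonal part of the first
equation (\ref{Lax}) is $\pa_x h_+^\dg = (h_+ \ast U)^\dg$. Multiplying by $k$ and using (\ref{exp})
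we get $P_x = (L \ast U)^\dg$. This equals $-(U \ast Q)^\dg$, because $[A , L \ast L]^\dg = 0$.
Thus $L$ solves (\ref{FK}).
\vskip.1cm

We know that $L \in S(m_M)$. Decay in $x$ comes from shifting the spectral parameter. For
$|s| \leq 1$ let
\[
  V_s(k) = C_{-s} V(k+s) = C_k [ \, v(k+s , \, y + (k+s) t) \, ] \; .
\]
In the last expression $s$ does not multiply $x$, so each $s$-derivative costs only a factor $\br{t}$.
Lemma 1 applies with $m' = \br{t}$ and $m = m_M$. Since $\cL_+[V_s] = C_{-s} L$, differentiation of
(\ref{Czeta}) at $s=0$ shows that
\[
  \Big( i (a_b-a_c) \, x + \tfrac12 (a_b+a_c) (\vartheta_1 \pa_t - \vartheta_3 \pa_y) \Big)^j L_{bc}
  \in S(\br{t}^j m_M) \; .
\]
For $b \neq c$, induction on $j$ gives $x^j L_{bc} \in S(\br{t}^j m_M)$. Hence, for all $M$,
\begin{equation}
  L \in S\big( \br{t}^{-1} \br{y/\br{t}}^{-M} \big) \, , \qquad
  Q \in S\big( \br{t}^{-1} \br{x/\br{t}}^{-M} \br{y/\br{t}}^{-M} \big) \; .  \label{decay}
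\end{equation}

It remains to find the limits of $P$ as $x \to \pm\infty$. Take the Gauss decomposition
$v = n^\dagger d \, n$, with $d$ block diagonal and $n$ block upper triangular with unit diagonal.
Both $n-I$ and $d-I$ are Schwartz functions. Let $\delta_\pm$ solve (\ref{RH}) for $d^\sharp$.
These matrices are block diagonal and independent of $x$.

Let $g$ be a strictly upper triangular Schwartz function. By (\ref{sharp}) and two integrations by
parts, the Fourier transform in $k$ of $\pa^\alpha g^\sharp_{bc}$ at frequency $s$ is
$O( \br{t}^2 \br{s - (a_b-a_c)x}^{-2} )$. Therefore
\[
  \Pi_- g^\sharp \in S(m_+ ; L^2 \cap L^\infty) \, , \qquad m_+ = \br{t}^2 / \br{\max(x,0)} \; .
\]
Consequently $\Pi_-(g^\sharp \ast \delta_+) = \Pi_-( (\Pi_- g^\sharp) \ast \delta_+ )$ lies in
$S(m_+;L^2)$, and likewise $\Pi_+(g^{\sharp\dagger} \ast \delta_-)$. Consider
\begin{equation}
  e_+ = \psi_+ - (n^{-1})^\sharp \ast \delta_+ \, , \qquad
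  e_- = \psi_- - n^{\sharp\dagger} \ast \delta_- \; .  \label{epm}
\end{equation}
Taking $g = n^{-1} - I$ and $g = n - I$, we find $\Pi_- e_+ , \, \Pi_+ e_- \in S(m_+;L^2)$.
Since $V \ast e_+ = e_-$,
\[
  T_+ \ast \Pi_+ e_+ = \Pi_+ e_- - \Pi_+ ( V \ast \Pi_- e_+ ) \, ,
\]
and so $e_\pm \in S(m_+;L^2)$. Now
$f = n^{\sharp\dagger} \ast \delta_- - (n^{-1})^\sharp \ast \delta_+ + W \ast e_+$, whose block diagonal
part is $\delta_- - \delta_+ + (W \ast e_+)^\dg$. Integrating over $k$, we obtain
\begin{equation}
  P \to \cL_+[d^\sharp] \qquad (x \to +\infty) \; .  \label{bc}
\end{equation}
For $x \to -\infty$ the same proof applies, with the decomposition $v = n'^\dagger d' n'$ in which $n'$
is lower triangular.
\vskip.1cm

From now on we take $d=I$. Thus {\em spectral data} will mean a block upper triangular matrix function
$n(k,\xi)$ with unit diagonal such that $n-I$ is a Schwartz function, and $v = n^\dagger n$.

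\result{Theorem 1}{For every $\vartheta \in \R^3$ and all spectral data $n$, the matrix
$L = \cL_+[(n^\dagger n)^\sharp]$ is a smooth anti-Hermitian solution of (\ref{FK}) on $\R^3$.
It depends smoothly on $\vartheta$, satisfies (\ref{decay}), and $P \to 0$ as $x \to +\infty$.}

For $\vartheta=0$, the $\psi_\pm$ are the classical Wiener-Hopf factors of a positive definite matrix
in the Wiener algebra. They are then continuous in the closed half-planes and tend to $I$ at infinity
\cite{GK}. By (\ref{exp}), $\psi_+ = I - L/k + o(1/k)$ as $k \to i\infty$. This will be used in
sections 5 and 7.

\section{Asymptotic states and the scattering map}
For real $\kappa$ and $X$ we define, with $u$ as the spectral parameter,
\begin{equation}
  \Lambda_\pm(\kappa,X) = \cL_\pm [ \, e^{uXA} \, v(\kappa,u) \, e^{-uXA} \, ] \; .  \label{Lambda}
\end{equation}
The argument does not depend on $z$, so {\em $\Lambda_\pm$ does not depend on $\vartheta$}.
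By (\ref{scale}), $\Lambda_\pm(\kappa,X)$ is the value at $z=(0,\pm X,\kappa)$ of the undeformed
solution with spectral data $(k,\xi) \mapsto n(\xi,\pm k)$. In particular, the off-diagonal parts
$Q_\pm$ of $\Lambda_\pm$ are Schwartz functions of $(\kappa,X)$.
\vskip.1cm

We examine $L$ near the point $z_\tau = (\tau, \tau X, -\tau\kappa)$. For $|\epsilon| \leq 1$ let
\[
  V^\epsilon(u;z) = e^{uXA} \, C_k [ \, v(k , u + y + kt) \, ] \, e^{-uXA} \, , \qquad
  k = \kappa + \epsilon u \; .
\]
With $R = e^{\kappa \tau X A}$, (\ref{sharp}) shows that
$V(\kappa + u/\tau ; z_\tau + z) = R \, V^{1/\tau}(u;z) \, R^{-1}$. Hence, by (\ref{scale}),
\[
  |\tau| \, R^{-1} L(z_\tau + z) \, R = \cL_{{\rm sgn}\,\tau}[V^{1/\tau}](z) \; .
\]
The matrices $V^\epsilon = I + W^\epsilon$ are admissible with the same $c_1,c_2$ as $V$. We have
\[
  | \pa_\epsilon^j \pa^\alpha W^\epsilon | \leq C \, |u|^j \br{z}^j \br{k}^{-M} \br{u+y+kt}^{-M} \, ,
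  \qquad \br{u} \leq C \br{z} \br{k} \br{u+y+kt} \; .
\]
So Lemma 1 applies with $m = m' = \br{z}^2$, uniformly in $\kappa$ and $X$. As $\tau \to \pm\infty$,
\begin{equation}
  |\tau| \, R^{-1} L(z_\tau + \cdot \,) \, R = \cL_\pm[V^0] + O(1/|\tau|) \qquad
  \mbox{in } S(\br{z}^4) \; .  \label{limit}
\end{equation}
The limit can be computed. Apart from the automorphism $C_\kappa$, the matrix $V^0$ depends on $z$
only through the {\em single} linear form $\xi = y + \kappa t$. All $\ast$-products in (\ref{cL})
thus become ordinary products. After the shift $u \mapsto u - \xi$ we get
\begin{equation}
  \cL_\pm[V^0] = C_\kappa [ \, e^{-\xi X A} \, \Lambda_\pm(\kappa,X) \, e^{\xi X A} \, ] \; .  \label{V0}
\end{equation}
At $z=0$ its $(b,c)$ block is $e^{-i (a_b^2 - a_c^2) \beta(\kappa) X} \Lambda_{\pm,bc}$.
\vskip.1cm

Each of the profiles $Q_\pm$ determines $n$. It suffices to show this for $Q_+$ and fixed $\kappa$,
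where we are in the undeformed situation with variables $(u,X)$ in place of $(k,x)$. Suppose that $n$
and $\tilde n$ give the same $Q_+$. By (\ref{Lax}) and $U^\dagger = -U$, the matrix
$g = \tilde\psi_+ \psi_-^\dagger$ satisfies $\nabla_1 g = 0$, so $g = e^{uXA} g_0(u) e^{-uXA}$.
Letting $X \to +\infty$ in (\ref{epm}) gives $g_0 = \tilde n^{-1} n$. But the Fourier transform of
$g - I$ in $u$ is supported in $[0,\infty)$ for every $X$. This forces the off-diagonal blocks of $g_0$
to vanish, so $\tilde n = n$.

\result{Theorem 2}{As $t \to \pm\infty$, the solutions of Theorem 1 satisfy, uniformly in $x$ and $y$,
\begin{equation}
  L = \frac{1}{|t|} \, \Phi \, \Lambda_\pm\Big( -\frac{y}{t} , \frac{x}{t} \Big) \, \Phi^{-1} + O(t^{-2}) \, ,
  \quad \Phi = \exp\Big( - \frac{xy}{t} A + i \, \frac{x}{t} \, \beta\Big(-\frac{y}{t}\Big) A^2 \Big) \; .
  \label{asym}
\end{equation}
The maps $n \mapsto Q_\pm$ are injective and independent of $\vartheta$. Hence the scattering map
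$Q_- \mapsto Q_+$ is well defined on the set of these incoming profiles, and it is that of the
undeformed system.}

The deformation enters (\ref{asym}) only through a unitary factor which has the same form in the past
and in the future. For the system (\ref{mNLS}) even this factor disappears. Adding a multiple of $I$
to $A$ does not change the equations, and with $a_1 + a_2 = 0$ the matrix $A^2$ is scalar.

\vskip.2cm
\noindent
{\em Example.} Let $N=2$, $a_1 = -a_2 = 1/2$ and $n_{12} = r$. Fix $\kappa$ and put
$\phi(X) = \frac{1}{2\pi} \int r(\kappa,u) e^{iuX} du$. Expanding (\ref{Lambda}) in $r$, we find
\[
  (\Lambda_\pm)_{12} = i \phi(X) - i \iint_{\pm s , \, \pm s' > 0}
   \phi(X+s) \, \overline{\phi(X+s+s')} \, \phi(X+s') \, ds \, ds' + O(r^5) \; .
\]
Let $\phi$ be positive on $(0,1)$ and zero elsewhere. For $-1<X<0$ the cubic term vanishes in
$\Lambda_-$ but not in $\Lambda_+$. So the scattering map is not the identity.
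\hfill \rule{5pt}{5pt}

\section{Conservation laws and trace formulas}
We first derive conservation laws for arbitrary $A$, by a variant of the Riccati method of \cite{DMH}
which does not require an inverse of $q$. Let $L \in S(1)$ solve (\ref{FK}) and let $E$ be one of the
$E_b$. Consider formal series
\[
  Z = E + \Gamma \, , \quad \Gamma = \sum_{j \geq 1} \Gamma_j k^{-j} = (I-E) \Gamma E \, , \quad
  \rho = E \, U \ast \Gamma \, , \quad \sigma = E \, L_y \ast Z \; .
\]
The operators ${\cal D}_1 = \nabla_1 + U \ast$ and ${\cal D}_2 = \nabla_2 + L_y \ast$ commute by
(\ref{FK}). The equation ${\cal D}_1 Z = Z \ast \rho$ is equivalent to
\begin{equation}
  \Gamma_1 = Q E \, , \qquad
  [A,\Gamma_{j+1}] = \Gamma_{j,x} + (I-E) \, U \ast \Gamma_j - \sum_{j'=1}^{j-1} \Gamma_{j'} \ast \rho_{j-j'} \; .
  \label{Ric}
\end{equation}
Since $\ad A$ is invertible on off-diagonal matrices, this determines $\Gamma_j$ as a
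$\ast$-polynomial in $Q$ and its $x$-derivatives, without constant term.

Put $Y = {\cal D}_2 Z - Z \ast \sigma$, so that $EY=0$ and $YE=Y$. From
$[{\cal D}_1,{\cal D}_2] Z = 0$ we get
\[
  {\cal D}_1 Y - Y \ast \rho = Z \ast \Omega \, , \qquad
  \Omega = \rho_t - k \rho_y - \sigma_x - [\rho,\sigma]_\ast \; .
\]
Multiplication by $E$ from the left gives $\Omega = E \, U \ast Y$. The leading coefficient of $Y$ must
then commute with $A$, so it vanishes. Hence $Y=0$ and $\Omega=0$.

As in \cite{DMH}, we convert the commutator into a divergence by means of Strachan's product
\cite{Str}. It can be written as $f \diamond g = \frac12 \int_{-1}^1 f \ast_{s\Theta} g \, ds$, so it
obeys the same estimates as $\ast$, and
$\tr [f,g]_\ast = i \, \Theta^{\mu\nu} \pa_\mu \tr ( f \diamond \pa_\nu g )$. The trace of $\Omega=0$ is
\begin{equation}
  \tr \big( \rho - i \rho \diamond \Theta^{t\nu} \pa_\nu \sigma \big)_t
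  = \tr \big( \sigma + i \rho \diamond \Theta^{x\nu} \pa_\nu \sigma \big)_x
  + \tr \big( k \rho + i \rho \diamond \Theta^{y\nu} \pa_\nu \sigma \big)_y \; .  \label{cons}
\end{equation}
For $E=E_b$ we define densities $w_{b,j}$ by
\[
  i \tr \big( \rho - i \, \rho \diamond ( \vartheta_1 \sigma_x + \vartheta_2 \sigma_y ) \big)
  = \sum_{j \geq 0} w_{b,j} \, k^{-j-1} \; .
\]
For (\ref{mNLS}) and $b=1$ this is the generating function of \cite{DMH}, with leading coefficient
$\tr ( q \ast q^\dagger - i \, (q \ast q^\dagger) \diamond (\vartheta_1 \pa_x + \vartheta_2 \pa_y) \, p_{1,y} )$.
\vskip.1cm

Now let $L$ be a solution from Theorem 1. Every term in the coefficient of $k^{-j-1}$ in (\ref{cons}),
$j \geq 0$, contains a factor $Q$ or a derivative of it. By (\ref{decay}), densities and currents are
Schwartz functions of $(x,y)$, locally uniformly in $t$. So $\iint w_{b,j} \, dx \, dy$ converges and
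is constant, and we may compute it in the limit $t \to +\infty$.

By (\ref{decay}), terms of degree at least three in $L$ contribute $O(1/t)$ to the integral. This
includes all $\diamond$-terms. By (\ref{Ric}), the quadratic part of $w_{b,j}$ is
\[
  i \tr \big( E_b \, U \ast (\ad A)^{-j} \pa_x^j Q \, E_b \big) \; .
\]
We pass to the variables $X = x/t$, $\kappa = -y/t$ and use (\ref{limit}). On (\ref{V0}), $\pa_x$ acts
as $\kappa \ad A$. Furthermore, the conjugations in (\ref{V0}) leave the diagonal blocks of
$[A,\Lambda_+] \Lambda_+$ unchanged. Dominated convergence, justified by (\ref{decay}), gives
\begin{equation}
  \iint w_{b,j} \, dx \, dy = i \iint \kappa^j \tr \big( E_b [A,\Lambda_+] \Lambda_+ \big) \, dX \, d\kappa \; .
  \label{charge}
\end{equation}

The right hand side belongs to the undeformed theory, where the rest of the computation is a form of
the classical trace identities (cf \cite{FT}). By the second equation (\ref{FK}) with $\vartheta=0$,
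the trace in (\ref{charge}) equals $-\pa_X \tr (E_b \Lambda_+)$. By (\ref{bc}), $E_b \Lambda_+ E_b$
tends to zero as $X \to +\infty$, and to $\cL_+[d'_b(\kappa,\cdot)]$ as $X \to -\infty$. Here $d'_b$ is
the $b$th block of $d'$ in $v = n'^\dagger d' n'$.

The factors $\delta_\pm$ of $d'_b$ satisfy $\det d'_b \det \delta_+ = \det \delta_-$. Liouville's
theorem gives $\det \delta_+ = \exp( - \Pi_+ \log \det d'_b )$, and the coefficient of $1/k$ yields
\[
  \tr \cL_+[d'_b] = \frac{i}{2\pi} \int \log \det d'_b \, du \; .
\]
Let $v_{>b}$ be the submatrix of $v$ formed by the blocks with both indices greater than $b$. Then
$\det v_{>b} = \prod_{c>b} \det d'_c$. Since $\det v = 1$, summation over the first $b$ blocks leads to
\begin{equation}
  I_{b,j} := \sum_{c \leq b} \iint w_{c,j} \, dx \, dy
  = \frac{1}{2\pi} \iint k^j \, \log \det v_{>b}(k,\xi) \, dk \, d\xi \; .  \label{trace}
\end{equation}

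To prove independence, fix $J$ and take $n = I + \sum s_{b,j} \, \phi_{b,j}(k,\xi) \, e_b$, summed over
$b<l$ and $0 \leq j \leq J$. Here $e_b$ has rank one and norm one and lies in the block $(b,b+1)$.
The $\phi_{b,j}$ are nonzero real test functions, supported over pairwise disjoint $k$-intervals. Then
$\log \det v_{>b} = \sum_j \log ( 1 + s_{b,j}^2 \phi_{b,j}^2 )$. For positive $s_{b,j}$ the Jacobian of
the charges is block diagonal. Its blocks have entries $\int k^j g_{j'}(k) \, dk$, with nonzero
functions $g_{j'} \geq 0$ supported in disjoint intervals. The determinant of such a block is a weighted
integral of a Vandermonde determinant of fixed sign, hence nonzero.

\result{Theorem 3}{On the solutions of Theorem 1, the charges $I_{b,j}$, $1 \leq b < l$, $j \geq 0$,
converge absolutely and are conserved. They are given by (\ref{trace}), whatever the value of
$\vartheta$. Any finite number of them are functionally independent.}

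\noindent
{\em Example.} For (\ref{mNLS}), let $r$ be the upper right block of $n$. The densities $w^{(j)}$ of
\cite{DMH} then satisfy
\[
  \iint w^{(j)} \, dx \, dy = \frac{1}{2\pi} \iint k^j \log \det ( I + r^\dagger r ) \, dk \, d\xi \; .
\]
In particular, $\iint w^{(0)} dx \, dy$ is positive on every nonzero solution of Theorem 1, although
$w^{(0)}$ is not manifestly positive, or even real, when time is noncommutative.
\hfill \rule{5pt}{5pt}

\section{The Cauchy problem on noncommutative space}
In this section $\vartheta_1=\vartheta_2=0$, so that $t$ is a parameter for the $\ast$-product.
Let $\cE$ be the real Banach space of off-diagonal anti-Hermitian matrix functions
$U(x,y) = \int \hat U(x,\eta) e^{i \eta y} d\eta$ with the norm
\[
  \| U \| = \sum_{b \neq c} \iint | \hat U_{bc}(x,\eta) | \, dx \, d\eta \, ,
\]
where $|\cdot|$ is the operator norm. The part of $U$ which is linear in $n-I$ is
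\[
  F = \frac{i}{2\pi} \Big[ A , \int ( n^\sharp + n^{\sharp\dagger} - 2I ) \, dk \Big] \; .
\]
Fourier inversion gives, for $b<c$,
\begin{equation}
  n^\sharp_{bc} = - \int F_{bc}(t,x',y) \, e^{i (a_b-a_c) k (x-x')} \, dx' \; .  \label{nF}
\end{equation}
So spectral data correspond bijectively to Schwartz functions $F(0) \in \cE$. Moreover
$[A,F_t] = F_{xy}$, which means
$\hat F_{bc}(t,x,\eta) = \hat F_{bc}(0, x + \eta t/(a_b-a_c), \eta)$. This flow preserves $\|F\|$.
\vskip.1cm

In order to estimate the nonlinear terms, consider symbols of the form
\[
  g_{bc} = \iint \gamma_{bc}(x,s,\eta) \, e^{i k ( (a_b-a_c) x + s ) + i \eta y} \, ds \, d\eta \, , \qquad
  \| g \|_0 = \sum_{b,c} \iint \sup_x |\gamma_{bc}| \, ds \, d\eta \; .
\]
This norm has three properties. First, $\Pi_+$ multiplies $\gamma_{bc}$ by the indicator function of
$(a_b-a_c)x + s > 0$, so $\|\Pi_+ g\|_0 \leq \|g\|_0$. Secondly, we have
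\[
  \big( \phi(x) e^{i\eta y} \big) \ast \big( \phi'(x) e^{i\eta' y} \big)
  = \phi(x - \tfrac12 \vartheta_3 \eta') \, \phi'(x + \tfrac12 \vartheta_3 \eta) \, e^{i(\eta+\eta')y} \; .
\]
The amplitude of $g \ast g'$ is therefore a convolution in $(s,\eta)$ with shifted arguments, and
$\| g \ast g' \|_0 \leq \|g\|_0 \|g'\|_0$. Thirdly, if $g$ is integrable in $k$, the $(b,c)$ block of
$\frac{i}{2\pi} [A, \int g \, dk]$ has the partial Fourier transform
$-(a_b-a_c) \, \gamma_{bc}(x,-(a_b-a_c)x,\eta)$. Its norm in $\cE$ is thus at most $\|g\|_0$.

By (\ref{nF}), $\| n^\sharp - I \|_0 = \| n^{\sharp\dagger} - I \|_0 = \|F\|/2$. Hence $\|W\|_0$ and
$\sup |v-I|$ are at most $\|F\| + \|F\|^2/4$. For $\|F\| \leq 1/5$ this is less than one, and we may
use (\ref{Neumann}) with $c_2$ replaced by $1$ and $B = - \Pi_+ W \Pi_+$. Then
\[
  U = \frac{i}{2\pi} \Big[ A , \int \Big( W - W \ast \Pi_+ W
      + W \ast \Pi_+ ( W \ast \Pi_+ W ) - \dots \Big) \, dk \Big] \; .
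\]
So $U(t) = \cI(F(t))$, where $\cI$ does not depend on $t$ and is a series of multilinear maps on $\cE$
starting with the identity. By the three properties, this series is majorized by
\[
  \varphi(s) = \frac{s + s^2/4}{1 - s - s^2/4} \, , \qquad
  \varphi(\tfrac15) - \tfrac15 < 0.07 \, , \qquad \varphi'(\tfrac15) - 1 < 0.8 \; .
\]
Thus $\cI - {\rm id}$ is a contraction on the ball $\|F\| \leq 1/5$. Consequently $\cI$ is an analytic
diffeomorphism from the open ball onto an open set ${\cal U} \subset \cE$, and $\cal U$ contains all
$U$ with $\|U\| \leq 1/8$.
\vskip.1cm

Next we show that $\cI^{-1}$ preserves the Schwartz class. Translations in $x,y$ and the maps $C_\zeta$
with $\zeta = (0,s,s')$ are isometries of $\cE$. They commute with $\cI$. For translations this is
clear. For $C_\zeta$, replace $n^\sharp(k)$ at $t=0$ by $C_\zeta n^\sharp(k-s)$. This again comes from
spectral data, and both $F$ and $U$ are transformed by $C_\zeta$. By density, the commutation holds on
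the whole ball.

By (\ref{Czeta}), the generators of these isometries act on the $(b,c)$ block as $\pa_x$, $\pa_y$,
$i(a_b-a_c) x + {\rm const} \, \pa_y$ and $i(a_b-a_c) y + {\rm const} \, \pa_x$. Hence $F$ has a smooth
orbit in $\cE$ if and only if all $x^j y^{j'} \pa^\alpha F$ have finite norm. Since
$\sup|F| \leq \| F_x \|$, this holds if and only if $F$ is a Schwartz function. The smooth equivariant
map $\cI^{-1}$ preserves this property. Every Schwartz function in $\cal U$ is therefore the initial
value of a solution from Theorem 1, and this solution stays in $\cal U$.
\vskip.1cm

Finally, consider any solution on a time interval around $0$ for which $U$ is continuously
differentiable with values in the Schwartz space, and $P \to 0$ as $x \to +\infty$. Then
$P = \int_x^\infty (U \ast Q)^\dg dx'$, and (\ref{FK}) takes the form $U_t = {\cal V}(U)$ with a fixed
map $\cal V$. The solutions already constructed show that
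\[
  {\cal V}(\cI(F)) = \cI'(F) \, (\ad A)^{-1} F_{xy}
\]
for every Schwartz function $F$ in the open ball. As long as the given solution stays in $\cal U$,
the function $F(t) = \cI^{-1}(U(t))$ therefore satisfies $[A,F_t] = F_{xy}$, and is determined by $F(0)$.
So the set of times at which it agrees with the constructed solution is open and closed.

\result{Theorem 4}{Let $\vartheta_1=\vartheta_2=0$, with $A$ and $\vartheta_3$ arbitrary. For every
Schwartz function $U_0 \in \cE$ with $\|U_0\| \leq 1/8$, the system (\ref{FK}) has a unique solution in
the class just described with $U(0)=U_0$. It exists for all times, and Theorems 1, 2 and 3 apply to it.}

The case $\vartheta=0$ also gives information about the profiles (\ref{Lambda}). Let $Q_-$ be an
off-diagonal anti-Hermitian Schwartz function with $\| [A,Q_-] \| \leq 1/8$, where $(X,\kappa)$ play
the role of $(x,y)$. Then $Q_-$ is the incoming profile of a global solution for {\em every}
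$\vartheta \in \R^3$.

\section{Deformations associated with arbitrary Hermitian symmetric spaces}
Let $G/K$ be an irreducible compact Hermitian symmetric space, with
$\mathfrak{g} = \mathfrak{k} \oplus \mathfrak{m}$. There is an element $A \in \mathfrak{k}$ such that
$\ad A$ vanishes on $\mathfrak{k}$ and has eigenvalues $\pm i$ on the two summands of
$\mathfrak{m}_\C = \mathfrak{m}^+ \oplus \mathfrak{m}^-$ \cite{FK}. We realize $\mathfrak{g}$ in
$su(N)$ by any nontrivial unitary representation. The obstacle noted in \cite{DMH} is that
$\mathfrak{g}$-valued functions are not closed under the $\ast$-commutator. We avoid it by imposing the
reduction on the spectral data. The elements of $\mathfrak{m}^+$ are strictly block upper triangular,
so we can take
\begin{equation}
  n = \exp r \, , \qquad r : \R^2 \to \mathfrak{m}^+ \mbox{ a Schwartz function} \; .  \label{red}
\end{equation}

Let $\vartheta=0$. Then $V$ takes values in $G_\C$. If $\phi$ is a $G$-invariant multilinear form on
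$\C^N$, (\ref{RH}) gives $\phi \circ \psi_+ = \phi \circ \psi_-$. By Liouville's theorem both sides
equal $\phi$, and the coefficient of $1/k$ shows that $L$ annihilates $\phi$. A reductive group is the
stabilizer of its invariant tensors \cite[Proposition 3.1]{Del}, and inside $SL(N,\C)$ multilinear
forms suffice. Hence $L \in \mathfrak{g}$. Writing $Q = Q^+ + Q^-$ with $Q^\pm \in \mathfrak{m}^\pm$,
the system (\ref{FK}) becomes
\begin{equation}
  i \, Q^\pm_t \mp Q^\pm_{xy} + i \, [P_y,Q^\pm] = 0 \, , \qquad P_x = - i \, [Q^+,Q^-] \, ,  \label{extFK}
\end{equation}
which is the extended Fordy-Kulish system of \cite{DMH} for $G/K$. Since the $\Lambda_\pm$ are values
of undeformed solutions, the profiles $Q_\pm$ are $\mathfrak{m}$-valued.

All sufficiently small $\mathfrak{m}$-valued Schwartz profiles occur. Indeed, let $F_0$ correspond to
$r$, and $F$ to $\exp r - I$, via (\ref{nF}) with $\vartheta=0$. As $\|\cdot\|_0$ is submultiplicative,
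$F$ is a continuous polynomial in $F_0$. The map $F_0 \mapsto \cI(F)$ is analytic near zero and tangent
to the identity. It preserves the $\mathfrak{m}$-valued subspace of $\cE$ and commutes with the
isometries of section 6. The inverse function theorem and the regularity argument given there now apply.

By (\ref{sharp}), a translation of space-time by $(t',x',y')$ replaces $r(k,\xi)$ by
$e^{ikx'} r(k,\xi+y'+kt')$, for every $\vartheta$. Combining this with the previous sections, we arrive
at the following.

\result{Theorem 5}{For every irreducible compact Hermitian symmetric space, the data (\ref{red}) define
solutions $L_\vartheta$ of (\ref{FK}), smooth in $\vartheta \in \R^3$, such that $L_0$ solves
(\ref{extFK}). The correspondence $L_0 \mapsto L_\vartheta$ is one-to-one and commutes with space-time
translations. It preserves all charges $I_{b,j}$ and both profiles $Q_\pm$. These profiles take values
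in $\mathfrak{m}$, and every sufficiently small $\mathfrak{m}$-valued Schwartz function occurs as $Q_-$.}

\noindent
{\em Example.} For $Sp(n)/U(n)$ and $SO(2n)/U(n)$ in the defining representations, and for
$SO(n+2)/(SO(n) \times SO(2))$ in a spin representation, $A$ has the two eigenvalues $\pm i/2$.
Then $L_\vartheta$ solves (\ref{mNLS}). In the first two cases $r$ is a symmetric, respectively
antisymmetric, matrix. So a small wave $q$ from Theorem 1 with a symmetric or antisymmetric incoming
profile has an outgoing profile of the same kind, although the $\ast$-product does not respect
transposition. For $E_6$ and $E_7$ one can take $N=27$, $l=3$ and $N=56$, $l=4$.
\hfill \rule{5pt}{5pt}

\section{Conclusions}
In \cite{DMH}, infinitely many conserved densities were proposed as a partial criterion for the
integrability of a noncommutative field theory. For the systems (\ref{FK}) we have established
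considerably more. At every finite value of the deformation there is a class of global solutions,
parametrized by arbitrary Schwartz functions of two variables, on which the time evolution is the
linear shift $n(k,\xi) \mapsto n(k,\xi+kt)$. On this class the charges are finite and independent, and
neither they nor the scattering map are deformed. The reason is that, along a ray in space-time, the
Riemann-Hilbert problem ultimately involves a single linear combination of the coordinates.
\vskip.1cm

Several questions remain. We have not included a discrete spectrum, and we make no statement about
large Cauchy data outside the range of our construction. For noncommutative time, we have not shown
that the incoming profile determines the solution among all smooth solutions. Finally, the fields
$L_\vartheta$ of Theorem 5 take values in $u(N)$ and need not lie in $\mathfrak{g}$. We have not obtained a
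closed local deformed equation for $\mathfrak{m}$-valued fields alone.

\end{document}
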